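# Iterative Decoding Attains the Maximum-Likelihood Complexity of Every Code on a Graph over the Erasure Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that on the binary erasure channel (BEC), the tradeoff between the gap to capacity and the number of edges per information bit is *the same* under iterative decoding as under maximum-likelihood (ML) decoding. Take any sequence of Tanner graphs, with arbitrary cycles and arbitrary puncturing patterns, whose codes are reliable under ML decoding. We construct shortened covers of these graphs which are reliable under iterative decoding, at the same asymptotic rate and complexity. The main step is an information-theoretic bound for individual codes: the conditional entropy of a code is at least the Bethe entropy of every fixed point of density evolution on its graph. The bound holds for every puncturing pattern, and it is tight over the covers of every graph. It shows, for example, that no design of (3,6)-regular codes has a better ML threshold than the random ensemble.

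## 1 Introduction

On the BEC, message-passing iterative (MPI) decoding needs to use each edge of a Tanner graph only once. The number of edges per information bit therefore measures the decoding complexity. Khandekar and McEliece [11] asked how complexity must grow as the rate approaches a fraction $1-\varepsilon$ of capacity. For graphs without state nodes, Sason and Urbanke [20] extended an argument of Gallager and showed that it grows at least like $\ln\frac1\varepsilon$, even under ML decoding.

Pfister, Sason and Urbanke [17] discovered that puncturing removes this barrier. Their non-systematic irregular repeat-accumulate (IRA) codes achieve capacity on the BEC with bounded complexity. They also proved lower bounds for randomly punctured codes. Their technique gives nothing when every parity check involves a punctured bit, and they left open the problem of finding bounds for every puncturing pattern.

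Later work has treated the two decoders separately, one ensemble at a time. Bounded complexity was obtained under ML decoding in [8, 10], and under MPI decoding in [9, 16]. Spatial coupling links the two for particular random ensembles. Kudekar, Richardson and Urbanke [12] showed that the MPI threshold of coupled regular ensembles approaches the ML threshold of the uncoupled ensemble. Yedla, Jian, Nguyen and Pfister [22] showed for a broad class of recursions that coupling attains a threshold defined by a potential function. That this potential also limits ML decoding is known through counting arguments on locally tree-like graphs [14] and interpolation on random graphs [15].

These converses do not apply to an arbitrary graph, which may have many short cycles or a carefully chosen algebraic structure. For individual codes there are bounds of Gallager's type and their refinements [1, 20], and a sharp result for cycle codes [5]. To our knowledge, it has remained possible that some graph, decoded optimally, achieves a tradeoff which no iterative decoder can reach.

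In this paper, we rule this out on the BEC. Whatever a sequence of Tanner graphs achieves under ML decoding, a related sequence achieves under MPI decoding, with no asymptotic loss in rate or complexity and no increase in the maximal degrees. The same number of operations also suffices for encoding. The proof rests on a lower bound on the conditional entropy which holds for every graph and every puncturing pattern. This answers the question of [17] for the BEC with a bound that cannot be improved in terms of the local structure of the graph.

The closest precedents for our bound are inequalities between a graph and its covers. Vontobel [21] characterized the Bethe partition function through covers. Ruozzi [19] proved that it is a lower bound for log-supermodular models and for weight enumerators, and Csikvári [4] used covers to count matchings. In those results the weights on a cover are copied from the base graph. Here every copy of a bit is erased independently, which calls for a different argument. We reconnect one edge at a time, using Harris's inequality [7] and a comparison principle for potential functions. The latter borrows the idea of averaging over a small perturbation from interpolation methods [2, 3]. The coupling step adapts the shift argument of [22].

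The paper is organized as follows. Section 2 introduces the graphs and their potential function, and Section 3 states the results. Section 4 proves the lower bound. Section 5 gives the code construction and the remaining proofs, and Section 6 concludes.

## 2 Tanner Graphs with State Nodes

A *Tanner graph* $G=(V,F,E)$ is a finite bipartite multigraph with variable nodes $V$, check nodes $F$ and edges $E$. A *configuration* assigns a bit to each variable so that the values on the edges of each check sum to zero. The variables in a set $T\subseteq V$ are transmitted. The others are punctured, and are called *state nodes*.

The code of $G$ consists of the restrictions of the configurations to $T$. It has length $n=|T|$ and some dimension $k$, and its *complexity* is $\chi(G)=|E|/k$. To *shorten* a variable is to set it to zero and delete it.

We let each variable $v$ be erased independently with its own probability $p_v$, and write $\mathbf p=(p_v)$. Transmission over the BEC with erasure probability $p$ is the case where $p_v=p$ on $T$ and $p_v=1$ elsewhere.

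Consider the space of configurations which vanish on all unerased variables, and let $H_G(\mathbf p)$ be its expected dimension. This is the conditional entropy of a uniformly chosen configuration. A variable, or a sum of variables, is *determined* if it vanishes on this space. By ML decoding we mean optimal bit decoding, which recovers exactly the determined bits. The *bit erasure probability* of a decoder is the expected fraction of $T$ which it fails to recover.

For $x,y\in[0,1]^E$, define

$$\Phi_{\mathbf p}(y)=\sum_{v\in V}p_v\prod_{e\ni v}y_e,\qquad \Psi(x)=\sum_{c\in F}\Big(\prod_{e\ni c}(1-x_e)-1+\sum_{e\ni c}x_e\Big).$$

The fixed points of density evolution (DE) on $G$ are the solutions of $x=\nabla\Phi_{\mathbf p}(y)$ and $y=\nabla\Psi(x)$. For an edge $e$ joining $v$ to $c$, these equations read

$$x_e=p_v\prod_{e'\ni v,\;e'\ne e}y_{e'},\qquad y_e=1-\prod_{e'\ni c,\;e'\ne e}(1-x_{e'}).\tag{1}$$

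The *Bethe entropy* and its largest value at a fixed point are

$$U_{\mathbf p}(x,y)=\Phi_{\mathbf p}(y)+\Psi(x)-\langle x,y\rangle,\qquad \Gamma_G(\mathbf p)=\max_{(x,y)\text{ solves }(1)}U_{\mathbf p}(x,y).\tag{2}$$

These definitions make sense on any graph, although on a graph with cycles (1) need not describe the actual decoder.

An *$M$-fold cover* of $G$ has $M$ copies of each node. Each edge of $G$ is replaced by a perfect matching between the copies of its endpoints. A copy of $v$ is transmitted if $v$ is, and it is erased with probability $p_v$, independently of everything else.

## 3 Main Results

**Definition 1.** A sequence of Tanner graphs *achieves a fraction $1-\varepsilon$ of the capacity* of the BEC under a given decoder if the lower limit of its rates is at least $(1-\varepsilon)(1-p)$ and its bit erasure probability tends to zero.

**Definition 2.** Let $\chi_{\rm ML}(\varepsilon)$ and $\chi_{\rm MPI}(\varepsilon)$ be the infimum of $\limsup_m\chi(G_m)$ over all such sequences $\{G_m\}$, under ML and MPI decoding respectively.

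**Theorem 1 (Equal Complexity under ML and MPI Decoding).** Let $p\in(0,1)$ and $\varepsilon\in[0,1)$. Suppose that $\{G_m\}$ achieves a fraction $1-\varepsilon$ of the capacity under ML decoding. Then there is a sequence $\{G'_m\}$ which achieves the same fraction under MPI decoding and satisfies

$$\chi(G'_m)\le(1+o(1))\,\chi(G_m).$$

Each $G'_m$ is a shortened cover of a subgraph of $G_m$. In particular,

$$\chi_{\rm MPI}(\varepsilon)=\chi_{\rm ML}(\varepsilon).$$

The construction does not increase the maximal variable or check degree, and it creates no state nodes where there were none. The equality therefore also holds under any of these restrictions.

**Theorem 2 (Encoding at the Same Complexity).** By adding an asymptotically negligible fraction of nodes and edges to the graphs $G'_m$, one obtains codes with the same asymptotic rate, complexity and MPI performance which can be encoded with at most one binary addition per edge.

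Both theorems depend on the following bound.

**Theorem 3 (Information-Theoretic Bound for Every Graph and Every Puncturing Pattern).** For every Tanner graph $G$ and every $\mathbf p\in[0,1]^V$,

$$H_G(\mathbf p)\ \ge\ \Gamma_G(\mathbf p).$$

**Theorem 4 (Tightness over Covers).** For every $G$ and $\mathbf p$,

$$\Gamma_G(\mathbf p)=\inf\Big\{\tfrac1M H_{G'}(\mathbf p):\ M\ge1,\ G'\text{ is an }M\text{-fold cover of }G\Big\}.$$

The infimum is approached by spatially coupled random covers.

Thus no quasi-cyclic, algebraic or otherwise optimized lifting of a protograph has a smaller normalized conditional entropy than these random liftings have in the limit.

**Corollary 1 (General Channels).** Suppose that the bits in $T$ are sent over a memoryless binary-input output-symmetric (MBIOS) channel of capacity $C$. Then the conditional entropy of a uniform configuration is at least $\Gamma_G(\mathbf p)$, where $p_v=1-C$ on $T$ and $p_v=1$ elsewhere.

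If no nonzero configuration is supported on the state nodes, then $H_G(\mathbf p)/n$ is at most the ML bit erasure probability. Theorem 3 then bounds the ML threshold, as in the next two examples.

**Example 1 (Regular Codes).** On any $(d_v,d_c)$-regular graph without state nodes, (1) has solutions which are constant over the edges. They are given by $y=1-(1-x)^{d_c-1}$ and $x=py^{d_v-1}$. Theorem 3 gives

$$\frac{H_G}{n}\ge xy+d_vx(1-y)-\frac{d_v}{d_c}\big(1-(1-x)^{d_c}\big).$$

For $(d_v,d_c)=(3,6)$, there is a solution with a positive right side whenever $p>p^*\approx0.48815$. Hence no sequence of (3,6)-regular codes has an ML threshold above $p^*$. The value $p^*$ is the ML threshold of the random ensemble [14], and coupling approaches it under MPI decoding [12]. Gallager's argument gives only $0.4913$.

**Example 2 (A Punctured Bit in Every Check).** Consider a non-systematic repeat-accumulate code with repetition 3, a tail-biting accumulator and an arbitrary interleaver. Put $x_e=t$ on the edges of the code bits and $x_e=t^2(2-t)^2$ on the edges of the information bits. This yields a solution of (1) when

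$$p=\frac1{1+t(1-t)(2-t)^2},\qquad\text{and then}\qquad \frac{U_{\mathbf p}}n=\frac{t^3(2-t)^2(2t-1)}3 .$$

Letting $t$ range over $(\frac12,1]$ shows that the ML threshold is at most $\frac{16}{25}$ for every choice of interleavers. The Shannon limit is $\frac23$.

Corollary 1 is not claimed to be tight. We expect the following, but have not proved it.

**Conjecture 1.** Theorem 3 holds on every MBIOS channel, with (1) and (2) replaced by DE on densities and its Bethe entropy.

## 4 Proof of the Lower Bound

### 4.1 A comparison principle

Write the points of $[0,1]^{2d}$ as $z=(x,y)$ with $x,y\in[0,1]^d$, and order them coordinatewise. Call a continuously differentiable function $f$ on this cube *admissible* if its gradient takes values in $[0,1]^{2d}$ and is order preserving. For such a function, put

$$D_f(z)=\big(\nabla_yf(z),\nabla_xf(z)\big),\qquad U_f(z)=f(z)-\langle x,y\rangle .$$

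The map $D_f$ is a continuous, order-preserving map of the cube into itself. Its fixed points form a nonempty compact set. Let $\Gamma(f)$ be the maximum of $U_f$ on this set.

The function $f=\Phi_{\mathbf p}(y)+\Psi(x)$ is admissible, and for it $\Gamma(f)=\Gamma_G(\mathbf p)$.

Integrating the gradient along a segment shows that

$$f(z')-f(z)\ge\langle\nabla f(z),z'-z\rangle\qquad\text{whenever }z\le z'\text{ or }z\ge z'.\tag{3}$$

**Lemma 1.** If $z\le D_f(z)$ or $z\ge D_f(z)$, then $U_f(z)\le\Gamma(f)$.

*Proof.* Let $z'=(x',y')=D_f(z)$, so that $\nabla f(z)=(y',x')$. By (3),

$$U_f(z')-U_f(z)\ge\langle y',x'-x\rangle+\langle x',y'-y\rangle-\langle x',y'\rangle+\langle x,y\rangle=\langle x'-x,\,y'-y\rangle\ge0 .$$

The iterates of $z$ form a monotone sequence, so the same inequality applies at every step. They converge to a fixed point, at which $U_f$ is at least $U_f(z)$. ∎

Since $D_f(0)\ge0$, Lemma 1 shows in particular that

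$$\Gamma_G(\mathbf p)\ge U_{\mathbf p}(0,0)\ge0.\tag{4}$$

Fixed points are generally saddle points of $U_f$, and they can appear or disappear as $f$ varies. The next lemma shows that their largest value is nevertheless monotone in $f$.

**Lemma 2.** If $f_0$ and $f_1$ are admissible and $f_0\le f_1$ everywhere, then $\Gamma(f_0)\le\Gamma(f_1)$.

*Proof.* Fix an integer $N\ge2$, and put $\eta=1/N$ and $\tau=1/N^2$. Let $\Sigma(z)$ be the sum of the coordinates of $z$. For $t\in[0,1]$ and $h\in[0,\eta]$, the function

$$f_{t,h}=(1-\eta)\big((1-t)f_0+tf_1\big)+h\,\Sigma$$

is admissible. Let $\gamma(t,h)=\Gamma(f_{t,h})$. Choose a fixed point $z(t,h)$ which attains this value, and put $s(t,h)=\Sigma(z(t,h))\in[0,2d]$.

Every coordinate of $\nabla f_1-\nabla f_0$ is at least $-1$, so $\nabla f_{t+\tau,h+\tau}\ge\nabla f_{t,h}$. Lemma 1 therefore applies to $f_{t+\tau,h+\tau}$ at the point $z(t,h)$. Together with $f_1\ge f_0$, it gives

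$$\gamma(t+\tau,h+\tau)\ge\gamma(t,h)+\tau s(t,h).\tag{5}$$

Similarly, $\nabla f_{t,h}\le\nabla f_{t,h+\tau}$. Lemma 1, applied to $f_{t,h}$ at the point $z(t,h+\tau)$, gives

$$\gamma(t,h)\ge\gamma(t,h+\tau)-\tau s(t,h+\tau).\tag{6}$$

Adding (5) and (6), we obtain

$$\gamma(t+\tau,h+\tau)-\gamma(t,h+\tau)\ge\tau\big(s(t,h)-s(t,h+\tau)\big).$$

Sum this over $h=0,\tau,\dots,\eta-\tau$. The right side telescopes to a quantity which is at least $-2d\tau$. Then sum over $t=0,\tau,\dots,1-\tau$, to get

$$\sum_{j=1}^{N}\big(\gamma(1,j\tau)-\gamma(0,j\tau)\big)\ge-2d .$$

Hence there is a multiple $h_N\le\eta$ of $\tau$ with

$$\gamma(1,h_N)\ge\gamma(0,h_N)-2d/N.\tag{7}$$

It remains to remove the perturbation. Let $z^*$ be a fixed point attaining $\Gamma(f_0)$. The map associated with $f_{0,\eta}$ sends $z^*$ to $(1-\eta)z^*+\eta\mathbf 1\ge z^*$. By Lemma 1, $\gamma(0,\eta)\ge\Gamma(f_0)-\eta\max|f_0|$. Repeated use of (6) then gives

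$$\gamma(0,h_N)\ge\Gamma(f_0)-\eta\big(\max|f_0|+2d\big).\tag{8}$$

As $N\to\infty$, the functions $f_{1,h_N}$ and their gradients converge uniformly to $f_1$ and its gradient. A subsequence of the points $z(1,h_N)$ therefore converges to a fixed point for $f_1$. Along this subsequence, $\lim\gamma(1,h_N)\le\Gamma(f_1)$. Combining this with (7) and (8) proves the lemma. ∎

### 4.2 Cutting and reconnecting edges

For $S\subseteq E$, form a graph $G_S$ as follows. For each $e\in S$, joining $v$ to $c$, delete $e$ and attach to $c$ a new variable $u_e$ of degree one. The system has the following observations, all erased independently:

- an observation of each $v\in V$, erased with probability $p_v$;
- for each $e\in S$, an additional observation of its variable $v$, erased with probability $y_e$;
- for each $e\in S$, an observation of $u_e$, erased with probability $x_e$.

Let $f_S(x,y)$ be the expected dimension of the space of configurations of $G_S$ which vanish on all unerased observations. This is a multilinear function on $[0,1]^{2|S|}$.

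Erasing one observation raises the dimension by one if the observed variable is not determined by the other observations. Otherwise it leaves the dimension unchanged. Each partial derivative of $f_S$ is thus the probability that some variable is undetermined, and this probability increases with all the erasure probabilities. Hence $f_S$ is admissible.

For $S=\emptyset$, the function $f_S$ is the constant $H_G(\mathbf p)$. For $S=E$, the graph consists of isolated variables and isolated parity checks. A check with $j$ erased neighbors contributes $\max(j-1,0)$ to the dimension, so $f_E=\Phi_{\mathbf p}+\Psi$. Therefore

$$\Gamma(f_\emptyset)=H_G(\mathbf p),\qquad\Gamma(f_E)=\Gamma_G(\mathbf p).\tag{9}$$

**Lemma 3.** Suppose that $p_v<1$ for all $v$. If $e\notin S$ and $S'=S\cup\{e\}$, then $\Gamma(f_{S'})\le\Gamma(f_S)$.

*Proof.* Let $v$ be the variable of $e$, and let $z$ denote the coordinates belonging to $S$. Consider $G_{S'}$ with both observations belonging to $e$ erased. Let $H_0(z)$ be the expected dimension in this system, and define the following probabilities, which are polynomials in $z$:

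- $\alpha$, that $v$ is determined;
- $\beta$, that $u_e$ is determined;
- $\pi$, that both are determined;
- $\theta$, that $v+u_e$ is determined but neither $v$ nor $u_e$ is.

Note that $1-\theta\ge\alpha\ge1-p_v>0$ and $1-\theta\ge\beta$.

*The reconnected system.* The graph $G_S$ is obtained by imposing $u_e=v$. This lowers the dimension by one unless $v+u_e$ is already determined. Hence

$$f_S=H_0-1+\pi+\theta.\tag{10}$$

*The cut system.* Write $\bar x=1-x_e$ and $\bar y=1-y_e$. Restoring the two observations gives

$$f_{S'}=H_0-\bar y(1-\alpha)-\bar x(1-\beta)+\bar x\bar y\,\theta,$$

and so

$$f_{S'}-x_ey_e=H_0-1+\alpha\bar y+\beta\bar x-(1-\theta)\bar x\bar y.\tag{11}$$

The two fixed-point equations for the edge $e$ say that (11) is stationary in $(x_e,y_e)$. For each $z$ they have a unique solution $\omega(z)\in[0,1]^2$, given by $\bar x=\alpha/(1-\theta)$ and $\bar y=\beta/(1-\theta)$. The value of (11) at this solution is

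$$g(z)=H_0-1+\frac{\alpha\beta}{1-\theta}.\tag{12}$$

The point $\omega(z)$ is the limit of the iterates of $(0,0)$ under the map

$$(x_e,y_e)\mapsto\Big(\frac{\partial f_{S'}}{\partial y_e},\frac{\partial f_{S'}}{\partial x_e}\Big).$$

This map is order preserving in $(x_e,y_e)$ and in $z$, so $\omega$ is order preserving. By stationarity, $\nabla g(z)=\nabla_zf_{S'}(z,\omega(z))$. It follows that $g$ is admissible.

The same identity shows that the fixed points for $f_{S'}$ are exactly the points $(z,\omega(z))$ with $z$ a fixed point for $g$. At these points $U_{f_{S'}}=U_g$. Hence $\Gamma(f_{S'})=\Gamma(g)$.

*Comparison.* Harris's inequality [7] states that two increasing events under a product measure are nonnegatively correlated. The events that $v$ is determined and that $u_e$ is determined both increase with the set of unerased observations. Thus $\alpha\beta\le\pi$. Since $\pi+\theta\le1$,

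$$(1-\theta)(\pi+\theta)=\pi+\theta(1-\theta-\pi)\ge\pi\ge\alpha\beta .$$

By (10) and (12), $g\le f_S$ everywhere. Lemma 2 gives $\Gamma(g)\le\Gamma(f_S)$. ∎

### 4.3 Proofs of Theorem 3 and Corollary 1

*Proof of Theorem 3.* If all $p_v<1$, apply Lemma 3 once for each edge and use (9).

In general, let $z$ solve (1) for $\mathbf p$, and let $\lambda\in(0,1)$. The DE map for $\lambda\mathbf p$ sends $z$ to a point which is at most $z$. By Lemma 1 and the case already proved,

$$U_{\lambda\mathbf p}(z)\le\Gamma_G(\lambda\mathbf p)\le H_G(\lambda\mathbf p).$$

Both ends are polynomials in $\lambda$. Letting $\lambda\to1$ completes the proof. ∎

*Proof of Corollary 1.* Let $X$ be a uniform configuration and $Y$ the channel output. For $v\in T$, let $Y_{\sim v}$ be the output with its $v$-th coordinate removed. Then

$$H(X\mid Y)=H(X_v\mid Y)+H(X\mid X_v,Y_{\sim v}),$$

and the last term does not depend on the channel at $v$.

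Unless $X_v$ is constant, linearity makes the channel from $X_v$ to $Y_{\sim v}$ symmetric. The information-combining bound [13] then gives $H(X_v\mid Y)\ge(1-C)H(X_v\mid Y_{\sim v})$, with equality when the channel at $v$ is a BEC. Replacing the channels one at a time by BECs of capacity $C$ therefore does not increase the entropy. Now apply Theorem 3. ∎

## 5 Code Construction and Proofs of Achievability

### 5.1 Coupled covers

Fix integers $w,L\ge1$ and a multiple $M$ of $w$. Arrange $L+w$ positions in a circle, and place $M$ copies of every node of $G$ at each position.

Treat each edge of $G$, joining $v$ to $c$, independently as follows. At every position, split the copies of $v$ at random into $w$ equal groups labeled $0,\dots,w-1$, and do the same for $c$. Then join group $r$ of $v$ at position $i$ to group $r$ of $c$ at position $i+r$ by a uniformly random bijection.

The result is an $(L+w)M$-fold cover of $G$. Shorten all variables outside positions $1,\dots,L$, and call the remaining graph $\tilde G$. It has $LM|V|$ variables, $LM|E|$ edges and at most $(L+w)M|F|$ checks.

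As $M\to\infty$, the neighborhood of any fixed depth of a random node is a tree with probability tending to one. The labels on its edges become independent and uniform. MPI decoding on $\tilde G$ is therefore described by the usual DE recursion [12, 18]:

$$X_j=\frac1w\sum_{r=0}^{w-1}x_{j-r},\qquad y_j=\nabla\Psi(X_j),\qquad Y_i=\frac1w\sum_{r=0}^{w-1}y_{i+r},\qquad x_i\leftarrow\nabla\Phi_{\mathbf p}(Y_i).\tag{13}$$

All quantities here are vectors in $[0,1]^E$. The update is made for $1\le i\le L$, starting from $x_i=\mathbf 1$, and $x_i=0$ for all other $i\in\mathbb Z$. Let $Y_i^{(\ell)}$ be the value in iteration $\ell$. It decreases with $\ell$, so we may define

$$\xi_v(\mathbf p)=\lim_{\ell\to\infty}\frac1L\sum_{i=1}^L\prod_{e\ni v}Y^{(\ell)}_{i,e}.$$

In the limit $M\to\infty$ followed by $\ell\to\infty$, this is the probability that MPI decoding fails to recover a random copy of $v$ from the other observations. The copy remains erased with probability $p_v\xi_v(\mathbf p)$.

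The following form of threshold saturation needs no assumption on the degrees or the fixed points of $G$.

**Proposition 1.** For all $w$ and $L$, and all $\mathbf p\le\mathbf p'$,

$$\sum_{v\in V}(p'_v-p_v)\,\xi_v(\mathbf p)\ \le\ \Gamma_G(\mathbf p')-\Gamma_G(\mathbf p)+\frac{|E|}w .$$

*Proof.* Let $(x^*,y^*)$ be a fixed point attaining $\Gamma_G(\mathbf p)$. Run (13) with the update made for all $i\ge1$, starting from $x_i=\mathbf 1$, and with $x_i=x^*$ held fixed for $i\le0$.

By induction, the iterates of this recursion dominate those of the original one. They are also at least $(x^*,y^*)$, nonincreasing in $\ell$, and nondecreasing in the position. Denote their limits by $x_i,y_j,X_j,Y_i$.

These four sequences equal $x^*$ or $y^*$ at all sufficiently negative positions. As the position tends to $+\infty$, they increase to a fixed point $(x_\infty,y_\infty)$ of (1). By domination,

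$$\xi_v(\mathbf p)\le\prod_{e\ni v}y_{\infty,e}.\tag{14}$$

We have $\nabla\Phi_{\mathbf p}(Y_i)\ge x_i$ for every $i$. This is an equality for $i\ge1$, and for $i\le0$ it follows from $Y_i\ge y^*$. Write $\Delta$ for the forward difference in the position. By (3),

$$\Phi_{\mathbf p}(Y_{i+1})-\Phi_{\mathbf p}(Y_i)\ge\langle x_i,\Delta Y_i\rangle,\qquad\Psi(X_{j+1})-\Psi(X_j)\ge\langle y_j,\Delta X_j\rangle .$$

Sum these inequalities over all positions. Rearranging nonnegative terms gives $\sum_j\langle y_j,\Delta X_j\rangle=\sum_i\langle Y_i,\Delta x_i\rangle$. Moreover,

$$\langle x_i,\Delta Y_i\rangle+\langle Y_i,\Delta x_i\rangle=\langle x_{i+1},Y_{i+1}\rangle-\langle x_i,Y_i\rangle-\langle\Delta x_i,\Delta Y_i\rangle .$$

The sums telescope, and we obtain

$$U_{\mathbf p}(x_\infty,y_\infty)-U_{\mathbf p}(x^*,y^*)\ge-\sum_i\langle\Delta x_i,\Delta Y_i\rangle\ge-\frac{|E|}w.\tag{15}$$

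The last step holds because each coordinate of $\Delta Y_i=(y_{i+w}-y_i)/w$ is at most $1/w$, and each coordinate of $\sum_i\Delta x_i$ is at most one.

Finally, the DE map for $\mathbf p'$ sends $(x_\infty,y_\infty)$ to a point which is at least as large. By Lemma 1,

$$\Gamma_G(\mathbf p')\ge U_{\mathbf p'}(x_\infty,y_\infty)=U_{\mathbf p}(x_\infty,y_\infty)+\sum_v(p'_v-p_v)\prod_{e\ni v}y_{\infty,e}.$$

Combining this with (14) and (15) proves the proposition. ∎

Proposition 1, Theorem 3 and (4) together give

$$\sum_{v\in V}(p'_v-p_v)\,\xi_v(\mathbf p)\le H_G(\mathbf p')+\frac{|E|}w.\tag{16}$$

The left side concerns MPI decoding of the cover, and the right side concerns ML decoding of the original graph.

### 5.2 Proof of Theorem 1

Fix a large $m$, write $G=G_m$, and let $\delta$ be its ML bit erasure probability. Put $\zeta=\sqrt\delta+1/m$, which tends to zero with $m$.

*Removing redundancy.* If a nonzero configuration is supported on the state nodes, shorten one node of its support. This does not change the code. Repeat until no such configuration remains, and then delete linearly dependent checks.

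The resulting subgraph, still called $G$, has the same code and satisfies $k=|V|-|F|$. On the given channel it has $H_G\le\delta n$. The columns of the state nodes in its parity-check matrix are independent. Extend them to a set $B\subseteq V$ of $|F|$ variables with independent columns. Then $H_G(\mathbf 1_B)=0$, where $\mathbf 1_B$ is the indicator vector of $B$.

*Parameters.* Choose $w$ and then $L$ so that

$$\frac{|E|}w\le\zeta^2n,\qquad\frac{|V|+|E|}{\sqrt w}\le\zeta n,\qquad\frac{w|F|}L\le\zeta n .$$

Form $\tilde G$, and let $N=LMn$ be its length. The estimates below hold for a sufficiently large number $\ell$ of iterations and then for all sufficiently large $M$.

*Decoding.* Let $Z$ contain each transmitted variable of $\tilde G$ independently with probability $\zeta$. Shortening $Z$ has the same effect on the decoder as lowering the erasure probability from $p$ to $(1-\zeta)p$.

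Apply (16) with $p_v=(1-\zeta)p$ and $p'_v=p$ on $T$, and with both equal to one on the state nodes. This gives

$$\zeta p\sum_{v\in T}\xi_v\le\delta n+\frac{|E|}w\le2\zeta^2n .$$

The expected number of transmitted bits left erased after $\ell$ iterations is therefore at most $3\zeta N$.

*Dimension.* Let $\tilde B$ be the set of copies of variables in $B$. In a separate experiment, erase the variables of $\tilde G$ according to $\mathbf p=(1-w^{-1/2})\mathbf 1_B$, and run the MPI decoder. By (16) with $\mathbf p'=\mathbf 1_B$,

$$\sum_{v\in B}\xi_v\le\frac{|E|}{\sqrt w}.$$

Let $Z_0$ consist of the variables of $\tilde B$ which were either not erased or not recovered. Its expected size is at most $2\zeta N$. By construction, MPI decoding recovers all of $\tilde B\setminus Z_0$ when all other variables are known.

*Choosing the code.* The expectations of $|Z|$, $|Z_0|$ and the number of unrecovered transmitted bits add up to at most $6\zeta N$. We can therefore fix $\tilde G$, $Z$ and $Z_0$ so that $|Z|+|Z_0|\le6\zeta N$ and the expected number of unrecovered bits, over the channel alone, is at most $6\zeta N$.

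Let $G'$ be $\tilde G$ shortened on $Z\cup Z_0$. The additional shortening can only help the decoder. The length of $G'$ lies between $(1-6\zeta)N$ and $N$, so its MPI bit erasure probability is at most $6\zeta/(1-6\zeta)$.

By the choice of $Z_0$, no nonzero configuration of $G'$ is supported on $\tilde B$, which contains all the state nodes. The dimension of the code of $G'$ is thus at least

$$LM|V|-6\zeta N-(L+w)M|F|\ \ge\ LM(k-7\zeta n).$$

Consequently $G'$ has rate at least $k/n-7\zeta$, and

$$\chi(G')\le\frac{|E|}{k-7\zeta n}.$$

Since $k/n$ is bounded away from zero and $\zeta\to0$, this proves the first assertion. It gives $\chi_{\rm MPI}\le\chi_{\rm ML}$. The reverse inequality holds because every bit recovered by MPI decoding is determined. ∎

### 5.3 Proof of Theorem 2

In $G'$, the variables of $B'=\tilde B\setminus(Z\cup Z_0)$ can be computed one at a time from the other variables, each by a different check. The number of checks not used in this computation is at most

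$$(L+w)M|F|-\big(LM|F|-6\zeta N\big)\le7\zeta N .$$

Attach a new state node to each unused check.

Place the message on the variables of $G'$ outside $\tilde B$. There are at least $LMk-6\zeta N$ of them, and all are transmitted. The encoder computes $B'$ and then the new state nodes by substitution, with at most one addition per edge.

Use the new state nodes, padded with zeros to $\lceil7\zeta N\rceil$ bits, as the information bits of an auxiliary code. By [17, Theorem 2], there are IRA codes with positive rate and bounded complexity whose information bits have vanishing erasure probability under MPI decoding on a BEC with erasure probability $\frac12$. They are encoded by substitution. Repeating each of their transmitted bits a number of times depending only on $p$ adapts them to our channel. The auxiliary code thus adds $O(\zeta N)$ nodes and edges, with a constant depending only on $p$.

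Decode the auxiliary code first. As $M\to\infty$, this recovers all but an expected $o(N)$ of the new state nodes. Then run $\ell$ iterations on the rest of the graph.

A check whose new state node is known passes the same erasure messages as it did in $G'$. A missing state node affects only the variables reached from it in $\ell$ iterations, and their number is bounded independently of $M$. The bit erasure probability is therefore $O(\zeta)$ for large $M$. The rate and the complexity change by a factor $1+O(\zeta)$. ∎

### 5.4 Proof of Theorem 4

A solution of (1) on $G$ lifts to a solution on any $M$-fold cover $G'$, and its Bethe entropy is multiplied by $M$. Theorem 3 gives $H_{G'}(\mathbf p)\ge M\,\Gamma_G(\mathbf p)$.

For the other direction, consider $\tilde G$. The derivative of $H_{\tilde G}(q\mathbf p)$ with respect to $q$ is a sum over all variables. A copy of $v$ contributes $p_v$ times the probability that it is not determined by the other observations. Bounding these probabilities by those of MPI decoding, and using $H_{\tilde G}(0)=0$, gives

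$$\limsup_{M\to\infty}\frac{\mathbb E\,H_{\tilde G}(\mathbf p)}{LM}\le\int_0^1\varphi(q)\,dq,\qquad\varphi(q)=\sum_vp_v\,\xi_v(q\mathbf p).$$

The function $\varphi$ is nondecreasing and takes values in $[0,|V|]$. For an integer $J\ge1$, apply Proposition 1 to the pairs $\frac jJ\mathbf p\le\frac{j+1}J\mathbf p$. The resulting sum telescopes, and with (4) it gives

$$\int_0^1\varphi(q)\,dq\le\frac{|V|}J+\frac1J\sum_{j=0}^{J-1}\varphi\Big(\frac jJ\Big)\le\frac{|V|}J+\Gamma_G(\mathbf p)+\frac{J|E|}w .$$

Restoring the $wM|V|$ shortened variables turns $\tilde G$ back into an $(L+w)M$-fold cover, and raises the entropy by at most $wM|V|$. The infimum in the theorem is therefore at most

$$\Gamma_G(\mathbf p)+\frac{|V|}J+\frac{J|E|}w+\frac{w|V|}L .$$

Letting $L$, then $w$, and then $J$ tend to infinity completes the proof. ∎

## 6 Conclusions

We have shown that on the BEC, a graph which is good under optimal decoding can always be replaced by one which is equally good, and equally sparse, under iterative decoding. This holds with or without state nodes and at every gap to capacity, including zero. Any construction analyzed under ML decoding thus yields a construction for MPI decoding. Conversely, any lower bound on the complexity of MPI decoding which holds for all graphs is automatically an information-theoretic bound.

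The reason is that the fixed points of DE bound the conditional entropy of every individual code, whatever its cycles and its puncturing pattern. Spatial coupling attains this bound.

Three questions are left open. The covers are much longer than the original codes, and we give no useful estimate of their length. We identify $\chi_{\rm MPI}(\varepsilon)$ with $\chi_{\rm ML}(\varepsilon)$, but we do not compute their common value. Finally, the equality is proved only for the BEC. Extending our argument to other MBIOS channels would require a substitute for Harris's inequality in Lemma 3, and we do not know one.
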